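\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp $L^p$ estimates on BMO via the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35, 26D15}
\keywords{BMO, explicit Bellman function, rising sun lemma, sharp constants}

\begin{abstract}
Slavin and Vasyunin found, for every $p>0$, the largest and the smallest
$L^p$ (quasi-)norm of a function on an interval with a given mean, a given
mean square, and a given bound on its BMO norm. We give a short,
self-contained proof of their complete result. Monge--Amp\`ere foliations,
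local concavity, and induction on scales are replaced by one application of
the rising sun lemma and one integration along a family of parabolas.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a bounded interval and $\varphi\in L^2(Q)$ a real-valued function.
For a subinterval $J$ of $Q$ we write
$$
\ave{\varphi}_J=\frac1{|J|}\int_J\varphi
$$
and call $\ave{\varphi^2}_J-\ave{\varphi}_J^2$ the variance of $\varphi$ on
$J$. For $p>0$, put
$$
\|\varphi\|_{\BMO^p(Q)}=\sup_{J\subset Q}
\ave{|\varphi-\ave{\varphi}_J|^p}_J^{1/p}.
$$
We omit the exponent when $p=2$ and denote by $\BMO_\ve(Q)$ the set of
functions with $\|\varphi\|_{\BMO(Q)}\le\ve$. The subject of this note is the
pair of Bellman functions
\begin{align*}
\bB_{\ve,p}(x)&=\sup\big\{\ave{|\varphi|^p}_Q\colon\varphi\in\BMO_\ve(Q),\
\ave{\varphi}_Q=x_1,\ \ave{\varphi^2}_Q=x_2\big\},\\
\bb_{\ve,p}(x)&=\inf\big\{\ave{|\varphi|^p}_Q\colon\varphi\in\BMO_\ve(Q),\
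\ave{\varphi}_Q=x_1,\ \ave{\varphi^2}_Q=x_2\big\},
\end{align*}
defined on the strip $\Omega_\ve=\{x\colon x_1^2\le x_2\le x_1^2+\ve^2\}$.

Slavin and Vasyunin \cite{sv} computed both functions for all $p>0$, using the
method of their work \cite{svjn} on the John--Nirenberg inequality. They solve
the Monge--Amp\`ere equation on pieces of $\Omega_\ve$ and check that the
pieces fit into a locally concave or convex function. They then run an
induction on scales, which needs a splitting lemma, a truncation lemma, and a
slightly larger strip. Finally, they build and test an optimizer for each
configuration of pieces. This scheme was developed into an algorithm in
\cite{iosvz,isvz}, for functionals $\ave{f(\varphi)}_Q$ with $f$ smoother than
$|s|^p$ is for $p<2$. Stolyarov and Zatitskiy \cite{sz} proved in general that
an upper Bellman function of this type is the least locally concave majorant
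of its boundary values. To get a formula from their theorem, one still has to
identify that majorant.

Our proof does not examine any function on the strip for concavity, or even
for continuity. With $s_+=\max(s,0)$, the only consequence of the condition
$\varphi\in\BMO_1(Q)$ that the estimates use is
\begin{equation}\label{tail}
\ave{(\varphi-t)_+^2}_Q\le2\ave{(\varphi-t)_+}_Q\qquad
\text{for }t\ge\ave{\varphi}_Q-1,
\end{equation}
along with the same inequality for $-\varphi$. It follows in three lines from
the rising sun lemma of F.~Riesz \cite{riesz}. We then slide a tangent parabola
along the graph of $|s|^p$. This bounds $|s|^p$ by a quadratic polynomial,
whose average is known, plus a superposition of terms whose averages are
controlled by \eqref{tail}. One such argument serves all ranges of $p$. On the
side of sharpness, one lemma places all the optimizers in $\BMO_1$.

The formulas and the optimizers are those of \cite{sv}. So are, in a different
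notation, the sign computations of Lemma~\ref{signs}, which are used there to
test concavity. Sharp BMO estimates have been drawn from the rising sun lemma
before: see Klemes \cite{klemes}, Korenovskii \cite{kor}, and Lerner
\cite{lerner} for the $\BMO^1$ norm, and Zhang \cite{zhang} for bounded lower
oscillation. Inequality \eqref{tail} resembles the weak-$L^\infty$ estimate of
Bennett, DeVore, and Sharpley \cite{bds}, with both powers raised by one; a
sharp form of that estimate is due to Os\c{e}kowski \cite{os}. Majorization by
tangent polynomials is a classical device in moment problems. What we believe
to be new is that \eqref{tail} alone gives the exact Bellman functions, by way
of Lemma~\ref{compare}.

Section~\ref{ineq} lists the sharp inequalities, and Section~\ref{cand}
contains the formulas and the main theorem. Section~\ref{direct} proves the
estimates, and Section~\ref{opt} shows that they are attained. The inequalities
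of Section~\ref{ineq} are deduced in Section~\ref{proofs}. Two further uses of
the argument are noted in Section~\ref{other}.

\section{Sharp inequalities}\label{ineq}

The main theorem, Theorem~\ref{main}, needs some notation, so we begin with its
best-known consequences, all from \cite{sv}. Write
$O_p=\ave{|\varphi-\ave{\varphi}_Q|^p}_Q$.

\begin{theorem}\label{osc}
Let $\ve>0$ and $\varphi\in\BMO_\ve(Q)$. Then
\begin{align*}
(2\ve)^{p-2}O_2&\le O_p\le O_2^{p/2},&&0<p\le1,\\
\tfrac12\Gamma(p+1)\ve^{p-2}O_2&\le O_p\le O_2^{p/2},&&1\le p\le2,\\
O_2^{p/2}&\le O_p\le\tfrac12\Gamma(p+1)\ve^{p-2}O_2,&&p\ge2.
\end{align*}
Each inequality is an equality for some $\varphi$ with
$\|\varphi\|_{\BMO(Q)}=\ve$.
\end{theorem}

\begin{corollary}\label{norms}
Let $\ve=\|\varphi\|_{\BMO(Q)}\in(0,\infty)$. The ratio
$\|\varphi\|^p_{\BMO^p(Q)}/\ve^p$ is at least $2^{p-2}$ for $0<p\le1$, at least
$\frac12\Gamma(p+1)$ for $1\le p\le2$, and at most $\frac12\Gamma(p+1)$ for
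$p\ge2$. The last bound is attained, and so is the bound
$$
O_{p_2}\le\frac{\Gamma(p_2+1)}{\Gamma(p_1+1)}\,\ve^{p_2-p_1}O_{p_1},
\qquad1\le p_1\le2\le p_2.
$$
\end{corollary}

\section{Bellman candidates}\label{cand}

Replacing $\varphi$ with $\pm\varphi/\ve$ shows that
$$
\bB_{\ve,p}(x)=\ve^p\bB_{1,p}(|x_1|/\ve,x_2/\ve^2),\qquad
\bb_{\ve,p}(x)=\ve^p\bb_{1,p}(|x_1|/\ve,x_2/\ve^2),
$$
and neither function depends on $Q$. We therefore take $\ve=1$, $x_1\ge0$, and
$Q=(0,1)$, and drop $Q$ from the notation. A \emph{test function for $x$} is a
function $\varphi\in\BMO_1$ with $\ave\varphi=x_1$ and $\ave{\varphi^2}=x_2$.
Except in Lemma~\ref{compare} and Section~\ref{other}, $f(s)=|s|^p$.

\subsection{The coefficients}
For $a\in\{1,2\}$, define
\begin{align*}
m_a(t)&=\frac{f(a)-f(a-2)}2\,e^{a-t}+\int_a^tf'(s)e^{s-t}\,ds,
&c_a&=\frac{f'-m_a}2,&&t\ge a,\\
m_\infty(t)&=\int_t^\infty f'(s)e^{t-s}\,ds,
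&c_\infty&=\frac{m_\infty-f'}2,&&t>0.
\end{align*}
For $p>1$, the function $c_\infty$ extends continuously to $0$, with
$c_\infty(0)=\frac12\Gamma(p+1)$. Put $\rho_j=c_j-\frac12f''$ for
$j=1,2,\infty$. Since $m_j'=2c_j$, we have
\begin{equation}\label{ode}
c_a'=-\rho_a,\qquad c_\infty'=\rho_\infty.
\end{equation}

\begin{lemma}\label{signs}
\leavevmode
\begin{enumerate}
\item[(a)] If $1\le p\le2$, then $\rho_1\ge0\ge\rho_\infty$.
\item[(b)] If $p\ge2$, then $\rho_1\le0\le\rho_\infty$.
\item[(c)] If $0<p\le1$, then $\rho_2\le0$.
\item[(d)] If $0<p<1$, then there is exactly one $\xi>1$ with
$c_1(\xi)=c_\infty(\xi)$. Moreover, $\rho_1>0$ on $[1,\xi]$ and
$\rho_\infty>0$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ode}, $\rho_a'+\rho_a=-\frac12f'''$. Solving this equation, and
integrating by parts twice in $m_\infty$, we get
$$
2\rho_a(t)=2\rho_a(a)e^{a-t}-\int_a^tf'''(s)e^{s-t}\,ds,\qquad
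2\rho_\infty(t)=\int_t^\infty f'''(s)e^{t-s}\,ds.
$$
Here $f'''(s)=p(p-1)(p-2)s^{p-3}$, while $2\rho_1(1)=p(2-p)$ and
$2\rho_2(2)=2^{p-2}(p-1)(2-p)$. This gives (a), (b), and (c).

For $p<1$, the function $f'''$ is positive and decreasing, so
$2\rho_\infty(t)\ge(1-e^{-1})f'''(t+1)>0$. Let
$\delta=c_1-c_\infty=\rho_1-\rho_\infty$. Then $\delta(1)>0$, because
$2\rho_\infty(1)<\int_1^\infty f'''=p(1-p)<2\rho_1(1)$. By \eqref{ode},
$(e^t\delta)'=-2e^t\rho_\infty$, so $e^t\delta(t)$ decreases strictly to
$-\infty$. Hence $\delta$ has a unique zero $\xi$, and
$\rho_1\ge\rho_\infty>0$ on $[1,\xi]$.
\end{proof}

\subsection{The formulas}
Fix $x\in\Omega_1$ with $x_1\ge0$ and set
$$
r=\sqrt{1-x_2+x_1^2},\qquad u_\pm=x_1\pm(1-r),\qquad
\sigma(u)=x_2-2ux_1+u^2.
$$
Since $\sigma(u)-2|u-x_1|=(1-|u-x_1|)^2-r^2$, we have
\begin{equation}\label{sigma}
|u-x_1|\le1\quad\text{and}\quad2|u-x_1|\le\sigma(u)\le2
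\qquad\text{for }u\in[u_-,u_+],
\end{equation}
with $\sigma(u_\pm)=2|u_\pm-x_1|$. Comparing $r^2$ with $x_1^2$ and with
$(x_1-1)^2$, we also see that
\begin{align*}
u_+>1&\iff x_2>1,\\
u_-\le0&\iff x_1\le1\text{ and }x_2\ge2x_1,\\
u_+\ge2&\iff x_1\ge1\text{ and }x_2\ge2x_1.
\end{align*}
Let
$$
\Phi(u,\gamma)=f(u)+f'(u)(x_1-u)+\gamma\,\sigma(u).
$$
Three values of $\Phi$ will occur:
\begin{align*}
F_a^+&=\Phi(u_+,c_a(u_+))=u_+^p+m_a(u_+)(x_1-u_+)&&(u_+\ge a),\\
F^-&=\Phi(u_-,c_\infty(u_-))=u_-^p+m_\infty(u_-)(x_1-u_-)&&(u_->0),\\
T&=\Phi(\xi,c_\infty(\xi))&&(p<1).
\end{align*}
The four candidates of \cite[Section~5]{sv} are
$$
M=\begin{cases}x_2^{p/2},&x_2\le1,\\F_1^+,&x_2>1,\end{cases}
\qquad\qquad
N=\begin{cases}\frac12\Gamma(p+1)x_2,&u_-\le0,\\F^-,&u_->0,\end{cases}
$$
$$
P=\begin{cases}M,&u_+\le\xi,\\T,&u_-\le\xi<u_+,\\F^-,&u_->\xi,\end{cases}
\qquad\quad
R=\begin{cases}x_1^{2-p}x_2^{p-1},&x_2<2x_1,\\
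2^{p-2}x_2,&x_2\ge2x_1,\ x_1\le1,\\
F_2^+,&x_2\ge2x_1,\ x_1>1.\end{cases}
$$
(In the notation of \cite{sv}, $m_a=m_+(\cdot\,;a)$ and
$m_\infty=m_-(\cdot\,;\infty)$. The equation for $\xi$ is written there as
$m_++m_-=2f'$.) If $p=1$, then $m_2=m_\infty=1$, and therefore $N=R$.

\begin{theorem}[Slavin--Vasyunin]\label{main}
At every $x\in\Omega_1$ with $x_1\ge0$,
$$
\begin{array}{lll}
\bB_{1,p}=N,\quad&\bb_{1,p}=M\quad&\text{if }p\ge2,\\[2pt]
\bB_{1,p}=M,&\bb_{1,p}=N&\text{if }1\le p\le2,\\[2pt]
\bB_{1,p}=P,&\bb_{1,p}=R&\text{if }0<p<1.
\end{array}
$$
All the suprema and infima are attained.
\end{theorem}

\section{The rising sun and direct inequalities}\label{direct}

\subsection{The tail inequality}
We recall Riesz's lemma with a proof, since the endpoints matter.

\begin{lemma}\label{sun}
If $g\in L^1(0,1)$ and $\ave g\le0$, then there are disjoint intervals $I_j$
such that $\ave g_{I_j}=0$ for all $j$ and $g\le0$ almost everywhere outside
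$\bigcup I_j$.
\end{lemma}

\begin{proof}
Let $G(t)=\int_0^tg$ and $H(t)=\min\{0,\max_{[t,1]}G\}$. The function $H$ is
continuous and non-increasing, and it equals $G$ at $0$ and at $1$. It is
locally constant on the open set $U=\{G\ne H\}$. Indeed, where $G>H$ we have
$G>0=H$, and where $G(t)<H(t)$ the maximum over $[t,1]$ is unaffected by a
small change of $t$. So $G$ takes equal values at the two ends of each
component $I_j$ of $U$. The restriction of $G$ to the complement of $U$ is
non-increasing, so $g=G'\le0$ almost everywhere there.
\end{proof}

Put $k(s)=s_+^2-2s_+$. Note that $k(s)\le s^2-2s$ for all $s$, and $k(s)\le0$
for $s\le2$.

\begin{lemma}\label{key}
If $\varphi\in\BMO_1$ and $\ave\varphi=x_1$, then
$$
\ave{k(\varphi-t)}\le0\ \text{ for }t\ge x_1-1,\qquad
\ave{k(t-\varphi)}\le0\ \text{ for }t\le x_1+1.
$$
Moreover, $|\{|\varphi|>t\}|=O(e^{-t})$ as $t\to\infty$.
\end{lemma}

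\begin{proof}
Apply Lemma~\ref{sun} to $g=\varphi-t-1$. On $I_j$ we use
$k(\varphi-t)\le g^2-1$; here $\ave{g^2}_{I_j}$ is the variance of $\varphi$ on
$I_j$, so it is at most $1$. Outside $\bigcup I_j$ we have $\varphi-t\le1$, so
$k(\varphi-t)\le0$. This proves the first inequality.

In terms of $w(t)=\ave{(\varphi-t)_+^2}$, that inequality reads $w+w'\le0$.
Hence $|\{\varphi>t+1\}|\le w(t)=O(e^{-t})$. The remaining assertions follow on
replacing $\varphi$ with $-\varphi$.
\end{proof}

\subsection{Tangent parabolas}
Given functions $f$ and $c$, let
$$
q_t(s)=f(t)+f'(t)(s-t)+c(t)(s-t)^2,\qquad\rho=c-\tfrac12f''.
$$
If $\varphi$ is a test function for $x$, then
$\ave{q_u(\varphi)}=\Phi(u,c(u))$.

\begin{lemma}\label{compare}
Let $-\infty\le a<\infty$ and $I=[a,\infty)\cap\R$. Suppose that $f$ is
continuous on $\R$ and $C^1$ on $I$, that $f'$ and $c$ are locally absolutely
continuous on $I$, and that $f$ and $\rho$ grow at most polynomially at
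infinity. Assume that
\begin{enumerate}
\item[(i)] $|c'|\le\rho$ almost everywhere on $I$;
\item[(ii)] $f\le q_a$ on $(-\infty,a]$, if $a$ is finite.
\end{enumerate}
Then, for every test function $\varphi$ for $x$ and every $u\in I$ with
$|u-x_1|\le1$,
$$
\ave{f(\varphi)}\le\Phi(u,c(u)).
$$
The reverse inequality holds if $|c'|\le-\rho$ in \textup{(i)} and $f\ge q_a$
in \textup{(ii)}.
\end{lemma}

\begin{proof}
We have $\partial_tq_t(s)=c'(t)(s-t)^2-2\rho(t)(s-t)$. By (i),
$$
\partial_tq_t(s)\le\rho(t)k(s-t)\ \text{ for }t<s,\qquad
-\partial_tq_t(s)\le\rho(t)k(t-s)\ \text{ for }t>s.
$$
Since $q_s(s)=f(s)$ on $I$, condition (ii) gives $f(s)\le q_{\max(s,a)}(s)$ for
all $s\in\R$. Integrate $\partial_tq_t(s)$ from $t=u$ to $t=\max(s,a)$. As $k$
vanishes on $(-\infty,0]$, the result for both $s\ge u$ and $s<u$ is
\begin{equation}\label{pointwise}
f(s)\le q_u(s)+\int_u^\infty\rho(t)k(s-t)\,dt+\int_a^u\rho(t)k(t-s)\,dt.
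\end{equation}
Put $s=\varphi$ and average. Fubini's theorem applies: with $|k|$ in place of
$k$, both integrals are bounded by a polynomial in $|s|$, and $\varphi$ has
finite moments by Lemma~\ref{key}. We have $\rho\ge0$, with $t\ge x_1-1$ in the
first integral and $t\le x_1+1$ in the second. By Lemma~\ref{key}, both
contribute non-positive amounts. For the reverse inequality, apply this to
$-f$ and $-c$.
\end{proof}

\subsection{The estimates}
We return to $f(s)=|s|^p$.

\begin{theorem}\label{bounds}
Every test function $\varphi$ for $x$ satisfies
$$
\begin{array}{ll}
M\le\ave{|\varphi|^p}\le N\quad&\text{if }p\ge2,\\[2pt]
N\le\ave{|\varphi|^p}\le M&\text{if }1\le p\le2,\\[2pt]
R\le\ave{|\varphi|^p}\le P&\text{if }0<p<1.
\end{array}
$$
\end{theorem}

\begin{proof}
We apply Lemma~\ref{compare} four times, always with $u\in[u_-,u_+]$, so that
$|u-x_1|\le1$. Each time $|c'|=|\rho|$ by \eqref{ode}, and Lemma~\ref{signs}
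supplies the sign of $\rho$.

\emph{The candidate $M$, $p\ge1$.} For $x_2\le1$, the estimate is Jensen's
inequality. For $x_2>1$, take $a=1$, $c=c_1$, and $u=u_+$. Then
$$
q_1(s)=1+\tfrac p2(s^2-1),
$$
so $f\le q_1$ for all $p\le2$ and $f\ge q_1$ for $p\ge2$, by the concavity or
convexity of $y^{p/2}$. The lemma gives $F_1^+$ as an upper bound for
$1\le p\le2$ and as a lower bound for $p\ge2$.

\emph{The candidate $N$, $p>1$.} Take $a=-\infty$, $c(t)=c_\infty(|t|)$, and
$u=\max(u_-,0)$. The functions $f'$ and $c$ are locally absolutely continuous
on $\R$, and $\rho(t)=\rho_\infty(|t|)$. Since
$\Phi(0,c(0))=\frac12\Gamma(p+1)x_2$, the lemma gives $N$ as an upper bound for
$p\ge2$ and as a lower bound for $1<p\le2$. The case $p=1$, where $N=R$, is
covered below.

\emph{The candidate $P$, $p<1$.} For $x_2\le1$ we have $P=x_2^{p/2}$, and
Jensen's inequality applies again. For $x_2>1$, take $a=1$ and the continuous
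function $c$ equal to $c_1$ on $[1,\xi]$ and to $c_\infty$ on $[\xi,\infty)$.
Then $\rho>0$, and $f\le q_1$ as above. Let $u$ be the point of $[u_-,u_+]$
nearest to $\xi$. Then $u>1$ and $\Phi(u,c(u))=P$.

\emph{The candidate $R$, $p\le1$.} We may assume $x_2>0$. By H\"older's
inequality,
$$
\ave{|\varphi|^p}\ge\ave{|\varphi|}^{2-p}x_2^{p-1}.
$$
Since $\ave{|\varphi|}\ge x_1$, this gives the first line of $R$. If $x_1\le1$,
adding the two inequalities of Lemma~\ref{key} at $t=0$ gives
$\ave{|\varphi|}\ge x_2/2$, and the second line follows. For the third line,
take $a=2$, $c=c_2$, and $u=u_+$. Here $c_2(2)=2^{p-2}(p-1)$, and so
$$
q_2(s)=2^{p-1}s\big[1+(p-1)(\tfrac s2-1)\big].
$$
For $s>0$, the bracket is at most $(s/2)^{p-1}$ by convexity. For $s\le0$, it
is positive. Thus $f\ge q_2$ on $\R$, and the lemma gives the lower bound
$F_2^+$.
\end{proof}

\section{Optimizers and converse inequalities}\label{opt}

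\subsection{A family of test functions}
For $h\in[0,\infty]$, define a non-increasing function on $(0,1)$ by
$$
\omega_h(t)=\begin{cases}
h+2,&0<t\le\frac12e^{-h},\\
h,&\frac12e^{-h}<t\le e^{-h},\\
-\log t,&e^{-h}<t<1.
\end{cases}
$$
On any interval $(0,\tau)$, the function $-\log t$ has mean $1-\log\tau$ and
variance $1$. For finite $h$, the function $\omega_h$ has the same mean and
variance as $-\log t$ on $(0,e^{-h})$, and hence on every longer interval
$(0,\tau)$. Thus
\begin{equation}\label{omega}
\omega_h\text{ has variance $1$ on $(0,\tau)$ if }\tau\in[e^{-h},1],\ \tau>0;
\qquad\ave{\omega_h}=1,\quad\ave{\omega_h^2}=2.
\end{equation}

Fix $u\in[u_-,u_+]$ and $h_\pm\in[0,\infty]$. By \eqref{sigma}, the numbers
$$
\mu_\pm=\tfrac14\sigma(u)\pm\tfrac12(x_1-u)
$$
are non-negative, with sum at most $1$. Define the non-decreasing function
\begin{equation}\label{phi}
\varphi(t)=\begin{cases}
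u-\omega_{h_-}(t/\mu_-),&0<t<\mu_-,\\
u,&\mu_-\le t\le1-\mu_+,\\
u+\omega_{h_+}((1-t)/\mu_+),&1-\mu_+<t<1.
\end{cases}
\end{equation}

\begin{lemma}\label{test}
The function \eqref{phi} is a test function for $x$.
\end{lemma}

\begin{proof}
By \eqref{omega}, $\ave{\varphi-u}=\mu_+-\mu_-=x_1-u$ and
$\ave{(\varphi-u)^2}=2(\mu_++\mu_-)=\sigma(u)$. So $\varphi$ has the right
averages. Put $\pi_\lambda=(\varphi-\lambda)^2-1$. The variance of $\varphi$ on
an interval $J$ is at most $1$ as soon as $\int_J\pi_\lambda\le0$ for some
$\lambda\in\R$.

Let $\ell=\mu_-e^{-h_-}$. We claim that
\begin{equation}\label{cut}
\int_0^\alpha\pi_\lambda\ge0\qquad\text{if }0\le\alpha\le\mu_-
\text{ and }\lambda\ge u-h_--1.
\end{equation}
For $\alpha\ge\ell$, this follows from \eqref{omega}. For $\alpha\le\ell/2$, it
holds because $\varphi=u-h_--2\le\lambda-1$ on $(0,\alpha)$. Between $\ell/2$
and $\ell$ the integral is an affine function of $\alpha$, so the claim is
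proved. Symmetrically, $\int_\beta^1\pi_\lambda\ge0$ if $\beta\ge1-\mu_+$ and
$\lambda\le u+h_++1$.

Now let $J=(\alpha,\beta)$. If $\alpha\le\mu_-$ and $\beta\ge1-\mu_+$, take
$\lambda=x_1\in[u-1,u+1]$. Then $\int_0^1\pi_\lambda\le0$, and removing
$(0,\alpha)$ and $(\beta,1)$ does not increase the integral.

Otherwise we may assume, by symmetry, that $\beta<1-\mu_+$. If $\beta\le\ell$
or $\alpha\ge\mu_-$, the values of $\varphi$ on $J$ lie in a segment of length
$2$, so the variance is at most $1$. In the remaining case, take
$\lambda=\ave\varphi_{(0,\beta)}$. If $h_-$ is finite, monotonicity gives
$\lambda\ge\ave\varphi_{(0,\ell)}=u-h_--1$. By \eqref{omega}, the variance on
$(0,\beta)$ equals $1$ if $\beta\le\mu_-$, and equals $2\theta-\theta^2\le1$
with $\theta=\mu_-/\beta$ if $\beta>\mu_-$. Hence $\int_0^\beta\pi_\lambda\le0$,
and it remains to subtract \eqref{cut}.
\end{proof}

\subsection{Attainment}

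\begin{theorem}\label{attain}
Each bound in Theorem~\ref{bounds} is attained by a test function for $x$.
\end{theorem}

\begin{proof}
A function with values in a segment of length $2$ belongs to $\BMO_1$. For
$x_2\le1$, a function with values $\pm\sqrt{x_2}$ and mean $x_1$ gives
$\ave{|\varphi|^p}=x_2^{p/2}$. For $x_2<2x_1$, a function equal to $x_2/x_1$ on
a set of measure $x_1^2/x_2$ and to $0$ elsewhere gives $x_1^{2-p}x_2^{p-1}$.
In all other cases we use \eqref{phi}.

If $u_-\le0$, take $u=0$ and $h_-=h_+=h$. Then
$\ave{|\varphi|^p}=\frac12x_2\ave{\omega_h^p}$. This is
$\frac12\Gamma(p+1)x_2$ for $h=\infty$ and $2^{p-2}x_2$ for $h=0$.

It remains to attain $F_a^+$, $F^-$, and $T$. Integration by parts gives, for
$u\ge a$ and for $u>0$ respectively,
\begin{align*}
\ave{f(u-\omega_{u-a})}&=\frac{f(a)+f(a-2)}2\,e^{a-u}+\int_a^uf(s)e^{s-u}\,ds
=f(u)-m_a(u),\\
\ave{f(u+\omega_\infty)}&=\int_u^\infty f(s)e^{u-s}\,ds=f(u)+m_\infty(u).
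\end{align*}
So the choice $h_-=u-a$, $h_+=\infty$ yields
\begin{equation}\label{value}
\ave{f(\varphi)}=f(u)-\mu_-m_a(u)+\mu_+m_\infty(u).
\end{equation}
When $\mu_-=0$, the middle term is absent and neither $a$ nor $h_-$ is needed.
For $u=u_+$ we have $\mu_+=0$ and $\mu_-=u-x_1$, so \eqref{value} equals
$F_a^+$. For $u=u_-$ we have $\mu_-=0$ and $\mu_+=x_1-u$, so it equals $F^-$.
Finally, let $u=\xi\in[u_-,u_+]$, $a=1$, and $\gamma=c_1(\xi)=c_\infty(\xi)$.
Then $m_1(\xi)=f'(\xi)-2\gamma$ and $m_\infty(\xi)=f'(\xi)+2\gamma$, so
\eqref{value} equals
$$
f(\xi)+(\mu_+-\mu_-)f'(\xi)+2\gamma(\mu_++\mu_-)=\Phi(\xi,\gamma)=T.\qedhere
$$
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorems~\ref{bounds} and~\ref{attain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{osc}]
After a change of variable, $(\varphi-\ave\varphi_Q)/\ve$ is a test function
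for $x=(0,O_2/\ve^2)$. At this point,
$$
M=P=x_2^{p/2},\qquad N=\tfrac12\Gamma(p+1)x_2,\qquad R=2^{p-2}x_2,
$$
and Theorem~\ref{bounds} gives the inequalities. Equality holds for $\ve$ times
the optimizers at $(0,1)$. These optimizers have norm exactly $1$, since their
variance on the whole interval is $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{norms}]
For the bounds on the ratio, apply Theorem~\ref{osc} on each $J\subset Q$, with
the same $\ve$, and take the supremum over $J$. For the last inequality,
eliminate $O_2$ between the bounds for $O_{p_1}$ and $O_{p_2}$. The optimizer
for $N$ at $(0,1)$ does not depend on $p$, and it gives both cases of equality.
\end{proof}

\section{Other choices of $f$ and $Q$}\label{other}

\subsection{The exponential function}
By the tail bound in Lemma~\ref{key}, the proof of Lemma~\ref{compare} also
allows $f$ and $\rho$ to be $O(e^{\ve|t|})$ with $0<\ve<1$. Take
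$f(t)=e^{\ve t}$, $a=-\infty$, and $c=\ve^2f/(2-2\ve)$, so that
$c'=\rho=\ve c$. For $\varphi\in\BMO_1$ with mean zero, the choice $u=-1$ gives
$$
\ave{e^{\ve\varphi}}\le e^{-\ve}\Big(1+\ve+\frac{\ve^2}{1-\ve}\Big)
=\frac{e^{-\ve}}{1-\ve}.
$$
This is the sharp integral John--Nirenberg inequality of \cite{svjn}.

\subsection{Rectangles}
Korenovskyy, Lerner, and Stokolos \cite{kls} proved that Lemma~\ref{sun} holds
on a rectangle $Q\subset\R^n$, the $I_j$ being disjoint subrectangles with sides
parallel to the axes. The estimates of Section~\ref{direct} use no other
geometry, and the optimizers can be viewed as functions of one coordinate.
Hence Theorem~\ref{main} holds unchanged in every dimension if the BMO norm is
taken over all such rectangles. The argument does not apply to the norm taken
over cubes, for which a dimension-free John--Nirenberg inequality, without
sharp constants, was recently proved by Xie \cite{xie}.

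\end{document}
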